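\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{step}{STEP}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Large deviations for the Edwards model: a short proof]
{A short proof of the large deviation principle\\ for the one-dimensional Edwards model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Edwards model weights a one-dimensional Brownian path of length $T$ by
$e^{-\beta H_T}$, with $H_T$ its self-intersection local time. Van der Hofstad,
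den Hollander and K\"onig proved a large deviation principle for the endpoint,
with a rate function that is linear up to a critical drift and real-analytic and
strictly convex beyond it. We give a short proof of their theorem and of its
companion on exponential moments. There are three ingredients: (1) the
Ray-Knight theorem makes the Laplace transform in $T$ of the endpoint density
explicit; (2) one exponential tilting argument reaches all drifts, the linear
piece being produced by a double pole of the transform; (3) the triangle
inequality in $L^2$ turns bounds averaged over time into bounds at a fixed time.
The proof also gives a local form of the principle, for the density of the
endpoint.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%% SECTION 1 %%%%%%%%%%%%%%%%

\section{Introduction and main results}

\subsection{The Edwards model}

Write $P$ and $E$ for the law and the expectation of a standard Brownian motion
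$(B_t)_{t\geq0}$ on $\R$ with $B_0=0$, and $L(t,x)$ for its local times. The
Edwards model of length $T>0$ and strength $\beta>0$ is the path measure
\begin{equation}
\dd\Q_T^\beta=\frac{e^{-\beta H_T}}{Z_T^\beta}\,\dd P,\qquad
H_T=\int_\R L(T,x)^2\,\dd x,\qquad Z_T^\beta=E(e^{-\beta H_T}).
\end{equation}
Under this measure the path is ballistic. Westwater \cite{We} proved a law of
large numbers for $|B_T|$, and van der Hofstad, den Hollander and K\"onig
\cite{HHK1} proved a central limit theorem. For $\beta=1$ the speed is $b^*$, the
asymptotic variance is $c^{*2}$, and $Z^1_T$ decays at rate $a^*$, with the
constants given in \eqref{consts} below. We do not use these results.

We are concerned with the large deviations of the endpoint, described by
\begin{equation}\label{rate}
I_\beta(b)=-\lim_{T\to\infty}\frac1T\log
E\bigl(e^{-\beta H_T}\ind_{\{|B_T-bT|\leq\gamma_T\}}\bigr),
\end{equation}
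where $\gamma_T/T\to0$ and $\gamma_T/\sqrt T\to\infty$. Symmetry and Brownian
scaling give $I_\beta(b)=\beta^{2/3}I_1(\beta^{-1/3}|b|)$. From now on we
therefore take $\beta=1$ and $b\geq0$, and put $I=I_1$.

\subsection{Main results}

The first two theorems are due to van der Hofstad, den Hollander and K\"onig
\cite[Theorems 1.2--1.3]{HHK2}.\footnote{Statements in \cite{HHK2} are numbered
as in the arXiv version.} The eigenvalue function $\rho$ and the constants in
them are those of \cite{HHK2}, and are defined in Section~\ref{sec-SL}.

\begin{theorem}[Large deviations]\label{thm-LD}\mbox{}
\begin{enumerate}
\item[(i)] The limit $I(b)$ exists for every $b\geq0$, is finite, and is the same
for all choices of $\gamma_T$.
\item[(ii)] The function $I$ is convex and continuous on $[0,\infty)$, and is of
class $C^1$ on $(0,\infty)$.
\item[(iii)] The constants satisfy $0<a^*<a^{**}$, $0<b^{**}<b^*$ and
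$\rho(a^{**})>0$. On $[0,b^{**}]$ one has $I(b)=a^{**}-b\rho(a^{**})$. On
$(b^{**},\infty)$ the function $I$ is real-analytic and strictly convex. Its only
minimizer is $b^*$, where $I(b^*)=a^*$ and $I''(b^*)=1/c^{*2}$.
\item[(iv)] As $b\to\infty$, $I(b)=\frac12b^2+\Ocal(b^{-1})$.
\end{enumerate}
\end{theorem}

The dual object is
\begin{equation}\label{Lambda}
\Lambda^+(\mu)=\lim_{T\to\infty}\frac1T\log
E\bigl(e^{-H_T}e^{\mu B_T}\ind_{\{B_T\geq0\}}\bigr).
\end{equation}

\begin{theorem}[Exponential moments]\label{thm-exp}\mbox{}
\begin{enumerate}
\item[(i)] The limit $\Lambda^+(\mu)$ exists for every $\mu\in\R$ and is finite.
\item[(ii)] For $\mu\leq-\rho(a^{**})$ one has $\Lambda^+(\mu)=-a^{**}$. On
$(-\rho(a^{**}),\infty)$ the function $\Lambda^+$ is real-analytic and strictly
convex, and its derivative tends to $b^{**}$ at the left endpoint.
\item[(iii)] As $\mu\to\infty$, $\Lambda^+(\mu)=\frac12\mu^2+\Ocal(\mu^{-1})$.
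\item[(iv)] For every $b\geq0$, $I(b)=\max_{\mu\in\R}[b\mu-\Lambda^+(\mu)]$.
\end{enumerate}
\end{theorem}

We deduce both theorems from a local statement. Let
$p_T(x)=(2\pi T)^{-1/2}e^{-x^2/2T}$, and let $P_{T,x}$ and $E_{T,x}$ refer to the
Brownian bridge from $0$ to $x$ in time $T$. Then
\begin{equation}
z_T(x)=p_T(x)\,E_{T,x}(e^{-H_T})
\end{equation}
is even in $x$ and is a density of the measure
$E(e^{-H_T}\ind_{\{B_T\in\dd x\}})$.

\begin{theorem}[Local large deviations]\label{thm-loc}
If $x_T/T\to b\in[0,\infty)$ as $T\to\infty$, then
\begin{equation}\label{Jdef}
\lim_{T\to\infty}\frac1T\log z_T(x_T)=-J(b),\qquad\text{where}\quad
J(b)=\max_{a\leq a^{**}}\,[a-b\rho(a)].
\end{equation}
\end{theorem}

The only earlier proof of Theorems~\ref{thm-LD}--\ref{thm-exp} that we know is
the one in \cite{HHK2}. It works at a fixed time $T$, and so it has to track how
$T$ is shared between the interval $[0,B_T]$ and the two overshoots beyond it.
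This takes a Girsanov transformation and a time change of a squared Bessel
process, a mixing theorem for the resulting diffusion, an Airy eigenfunction
expansion for the overshoots, and a domination estimate. The linear piece of $I$
then requires a separate construction, in which two paths with bounded local
times near their junction are concatenated.

None of these steps is needed here. After a Laplace transform in $T$ the three
regions decouple, and the transform of $z_T(y)$ is a single matrix element of a
Schr\"odinger semigroup. Tilting it shows that paths of \emph{approximately} the
desired length and endpoint carry enough weight. To correct the length and the
endpoint we append a bridge of duration about $\eps T$. Its overlap with the rest
of the path needs no analysis, because $\sqrt{H_T}$ is a norm of the local times.
The method works on the exponential scale only. It does not recover the finer
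asymptotics in \cite[Propositions 4.1 and 5.1]{HHK2}, which are not part of the
theorems above.

Several ingredients have earlier sources. The Ray-Knight approach to the model,
the operators in Section~\ref{sec-SL} and the formula in Lemma~\ref{lem-Airy}
come from \cite{We,HH,HHK1}. Najnudel \cite[Section 3]{Na} combined the
time-integrated Ray-Knight formula with monotonicity in time to bound from above
the weight of paths ending in a fixed interval, and our upper bound is close to
his. Lattice analogues of Proposition~\ref{prop-RK} are used by Caravenna, den
Hollander, P\'etr\'elis and Poisat \cite{CHPP} for a charged polymer, and by Liu
\cite{Li} for the weakly self-avoiding walk. The triangle inequality for norms of
local times is a standard tool for their \emph{upper} tails; see \cite{Ch}.
Letting a tilt depend on the large parameter is a known remedy for a lack of
steepness; see \cite{DZ,BD}. What we add is the comparison in
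Proposition~\ref{prop-conv} and its combination with such a tilt in
Proposition~\ref{prop-tilt}.

The paper is organized as follows. Section~\ref{sec-prel} states the classical
facts that we quote and proves two small lemmas. Section~\ref{sec-basic} contains
the formula for the Laplace transform and the comparison between different times.
The theorems are proved in Section~\ref{sec-proofs}.

%%%%%%%%%%%%%%%% SECTION 2 %%%%%%%%%%%%%%%%

\section{Preliminaries}\label{sec-prel}

Section~\ref{sec-SL} defines $\rho$ and the constants, Section~\ref{sec-BESQ}
recalls the Feynman-Kac and Ray-Knight formulas, and Section~\ref{sec-Airy}
computes the weight of an overshoot. We write $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ for the inner product and the norm of $L^2=L^2[0,\infty)$.

\subsection{Sturm-Liouville operators and the constants}\label{sec-SL}

For $a\in\R$ let
\begin{equation}
(\Kcal^af)(h)=2hf''(h)+2f'(h)+(ah-h^2)f(h),\qquad h\geq0.
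\end{equation}
The substitution $h=|w|^2$ identifies $L^2$ with the radial functions in
$L^2(\R^2,\dd w/\pi)$, and $\Kcal^a$ with the radial part of the self-adjoint
operator $\frac12\Delta+a|w|^2-|w|^4$. Its quadratic form is
\begin{equation}\label{form}
\langle f,\Kcal^af\rangle=\int_0^\infty
\bigl[-2hf'(h)^2+(ah-h^2)f(h)^2\bigr]\,\dd h.
\end{equation}

If $V$ is continuous and tends to infinity at infinity, then $-\frac12\Delta+V$
has compact resolvent, and its lowest eigenvalue is simple with a strictly
positive eigenfunction \cite[Theorems XIII.67 and XIII.47]{RS}. When $V$ is
radial, so is this eigenfunction, by simplicity. Hence the spectrum of $\Kcal^a$
consists of eigenvalues $\rho(a)>\rho_1(a)\geq\cdots$, and $\rho(a)$ has a
normalized eigenfunction $\psi_a>0$. By the min-max principle, $\rho_1$ is
non-decreasing. By \eqref{form}, $\|hf\|^2\leq\|f\|\,\|\Kcal^0f\|$, so
multiplication by $h$ has relative bound zero with respect to $\Kcal^0$. Under
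such a perturbation an isolated simple eigenvalue and its eigenvector vary
analytically \cite[Theorems XII.8--9]{RS}. Thus $a\mapsto\rho(a)$ and
$a\mapsto\psi_a\in L^2$ are real-analytic.

The following properties are known (see \cite{HH,HHK1,HHK2}), but are quick to
prove.

\begin{lemma}\label{lem-rho}
We have $\rho'>0$ and $\rho''>0$ on $\R$, and $\rho(0)<0\leq\rho(\frac52)$. As
$a\to-\infty$, $\rho(a)\to-\infty$ and $\rho'(a)\to0$.
\end{lemma}

\begin{proof}
The perturbation formulas of first and second order read
\[
\rho'(a)=\langle\psi_a,h\psi_a\rangle,\qquad
\rho''(a)=2\bigl\langle g,(\rho(a)-\Kcal^a)^{-1}g\bigr\rangle,\qquad
g=(h-\rho'(a))\psi_a .
\]
Both derivatives are positive, since $g$ is non-zero and orthogonal to $\psi_a$.
From \eqref{form} we get $\rho(0)\leq-\|h\psi_0\|^2<0$. The trial function
$\sqrt\omega\,e^{-\omega h/2}$ gives
\[
\rho(a)\geq\frac a\omega-\frac\omega2-\frac2{\omega^2},\qquad\omega>0.
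\]
The choice $\omega=1$ yields $\rho(\frac52)\geq0$. For $a<0$ convexity gives
$\rho'(a)\leq(\rho(0)-\rho(a))/|a|$, so $\lim_{a\to-\infty}\rho'(a)\leq1/\omega$
for every $\omega>0$. Finally, for $a<0$, dropping the quartic term leaves a
planar harmonic oscillator, whence $\rho(a)\leq-\sqrt{2|a|}$.
\end{proof}

Let $a_0=-2.338\ldots$ be the largest zero of the Airy function $\Ai$. The
constants are defined by
\begin{equation}\label{consts}
\begin{gathered}
\rho(a^*)=0,\qquad b^*=\frac1{\rho'(a^*)},\qquad
c^{*2}=\frac{\rho''(a^*)}{\rho'(a^*)^3},\\
a^{**}=-2^{1/3}a_0,\qquad b^{**}=\frac1{\rho'(a^{**})}.
\end{gathered}
\end{equation}
Since $a^{**}>\frac52$, Lemma~\ref{lem-rho} shows that
\begin{equation}\label{order}
0<a^*<a^{**},\qquad 0<b^{**}<b^*,\qquad\rho(a^{**})>0.
\end{equation}
It also shows that the maximum in \eqref{Jdef} is attained at
\begin{equation}\label{alpha}
\alpha(b)=\begin{cases}a^{**}&\text{if }0\leq b\leq b^{**},\\
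(\rho')^{-1}(1/b)&\text{if }b>b^{**}.\end{cases}
\end{equation}
The function $\alpha$ is continuous on $[0,\infty)$, and is real-analytic and
strictly decreasing on $(b^{**},\infty)$. In particular, $J$ is finite and
continuous.

\subsection{Squared Bessel processes}\label{sec-BESQ}

The squared Bessel processes BESQ$^2$ and BESQ$^0$ have generators $2hf''+2f'$
and $2hf''$. We denote either process by $X$, and write $\E_h$ and $\E^\star_h$,
respectively, for the expectation when $X_0=h$. Almost surely, BESQ$^0$ is
absorbed at $0$ in finite time. Since BESQ$^2$ is the squared modulus of a planar
Brownian motion, the Feynman-Kac formula \cite[Section 6]{Si} says that, for
$f\in L^2$, $y\geq0$ and almost every $h$,
\begin{equation}\label{FK}
(e^{y\Kcal^a}f)(h)=\E_h\Bigl(e^{\int_0^y[aX_v-X_v^2]\,\dd v}f(X_y)\Bigr).
\end{equation}

For $h>0$ and $y\geq0$, let $(X^{h,y}_v)_{v\in\R}$ be the following process with
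$X^{h,y}_0=h$. The part $(X^{h,y}_{-v})_{v\geq0}$ is a BESQ$^0$. The part
$(X^{h,y}_v)_{v\geq0}$ is an independent Markov process that evolves as BESQ$^2$
on $[0,y]$ and as BESQ$^0$ on $[y,\infty)$. The Ray-Knight theorem, integrated
over time, states that
\begin{equation}\label{RK}
\int_0^\infty\dd t\;E\Bigl(F\bigl(B_t,L(t,\cdot)\bigr)\ind_{\{B_t\geq0\}}\Bigr)
=\int_0^\infty\dd y\int_0^\infty\dd h\;\E\,F(y,X^{h,y})
\end{equation}
for all measurable $F\geq0$. See \cite{BY,Le}, and \cite[Lemma 3.1]{Na} for this
exact formulation.

\subsection{BESQ$^0$ and the Airy function}\label{sec-Airy}

Put
\begin{equation}
f_a(h)=\Ai\bigl(2^{-1/3}(h-a)\bigr),\qquad h\geq0,
\end{equation}
so that $2f_a''=(h-a)f_a$. The function $\Ai$ is positive on $(a_0,\infty)$ and
has a simple zero at $a_0$. On $[0,\infty)$ it is less than $1$, decreases, and
decays faster than exponentially \cite[Section 10.4]{AS}. Consequently,
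$a\mapsto f_a\in L^2$ is continuous, $f_a>0$ on $[0,\infty)$ for $a<a^{**}$,
$f_{a^{**}}>0$ on $(0,\infty)$, and for some $c>0$
\begin{equation}\label{zero}
f_a(0)\sim c\,(a^{**}-a),\qquad a\uparrow a^{**}.
\end{equation}

The next formula is \cite[Lemma 5]{HHK1}. We include a proof.

\begin{lemma}\label{lem-Airy}
For $a<a^{**}$ and $h\geq0$,
\begin{equation}
\E_h^\star\Bigl(e^{\int_0^\infty[aX_v-X_v^2]\,\dd v}\Bigr)=\frac{f_a(h)}{f_a(0)}.
\end{equation}
\end{lemma}

\begin{proof}
By It\^o's formula, $M^a_u=f_a(X_u)\exp\{\int_0^u[aX_v-X_v^2]\,\dd v\}$ is a
positive local martingale, and hence a supermartingale. Pick $q>1$ and $a'$ with
$\max\{a,qa\}<a'<a^{**}$. Then $f_a^q\leq Cf_{a'}$ on $[0,\infty)$ for some $C$,
because $f_{a'}$ is positive and $f_a\leq f_{a'}<1$ to the right of $a'$. Also
$q(aX_v-X_v^2)\leq a'X_v-X_v^2$. So $(M^a)^q\leq CM^{a'}$, and
$\E^\star_h((M^a_\sigma)^q)\leq Cf_{a'}(h)$ for all finite stopping times
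$\sigma$. Therefore $M^a$ is a uniformly integrable martingale. As $X$ is absorbed
at $0$, the identity $\E^\star_h(M^a_\infty)=f_a(h)$ is the claim.
\end{proof}

%%%%%%%%%%%%%%%% SECTION 3 %%%%%%%%%%%%%%%%

\section{Two basic propositions}\label{sec-basic}

In Section~\ref{sec-Laplace} we compute the Laplace transform of
$t\mapsto z_t(y)$. In Section~\ref{sec-conv} we bound $z_T$ from both sides in
terms of $z_t$ with $t<T$.

\subsection{Ray-Knight representation of the Laplace transform}\label{sec-Laplace}

For $y\geq0$ define measures $\nu_y=\nu_{-y}$ on $(0,\infty)$ by
\begin{equation}
\nu_y(A)=\int_0^\infty\dd h\;\E\Bigl(e^{-\int_\R(X^{h,y}_v)^2\,\dd v}\,
\ind_{\{\int_\R X^{h,y}_v\,\dd v\in A\}}\Bigr).
\end{equation}
Since $\int_\R L(t,x)\,\dd x=t$, formula \eqref{RK} and symmetry give
\begin{equation}\label{znu}
z_t(y)\,\dd t\,\dd y=\nu_y(\dd t)\,\dd y\qquad\text{on }(0,\infty)\times\R.
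\end{equation}

\begin{prop}[Laplace transform]\label{prop-RK}
For $a<a^{**}$ and $y\geq0$,
\begin{equation}\label{G}
G(a,y):=\int_0^\infty e^{at}\,\nu_y(\dd t)
=\frac{\langle f_a,e^{y\Kcal^a}f_a\rangle}{f_a(0)^2}
=\frac{e^{\rho(a)y}}{f_a(0)^2}\Bigl[\langle f_a,\psi_a\rangle^2+R(a,y)\Bigr],
\end{equation}
where $0\leq R(a,y)\leq\|f_a\|^2e^{-[\rho(a)-\rho_1(a)]y}$.
\end{prop}

\begin{proof}
By the definition of $\nu_y$,
\[
G(a,y)=\int_0^\infty\dd h\;
\E\Bigl(e^{\int_\R[aX^{h,y}_v-(X^{h,y}_v)^2]\,\dd v}\Bigr).
\]
Condition on the path on $[0,y]$. By Lemma~\ref{lem-Airy}, the two outer parts
contribute the factors $f_a(h)/f_a(0)$ and $f_a(X^{h,y}_y)/f_a(0)$. Now \eqref{FK}
gives the first formula, and the spectral theorem gives the second.
\end{proof}

\subsection{Comparison between different times}\label{sec-conv}

For $\theta\in(0,1)$ put $\kappa=\theta/(1-\theta)$ and
\begin{equation}
k_t(x)=p_t(x)\,e^{-2\kappa t^2/|x|}\quad(x\neq0),\qquad k_t(0)=0.
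\end{equation}

\begin{prop}[Comparison]\label{prop-conv}
For $\theta\in(0,1)$, $T\geq1$, $0<t<T$ and $x\in\R$,
\begin{equation}\label{conv}
\Bigl(\int_\R z_t(y)\,k_{T-t}(x-y)\,\dd y\Bigr)^{1/\theta}
\leq z_T(x)\leq\int_\R z_t(y)\,p_{T-t}(x-y)\,\dd y.
\end{equation}
\end{prop}

\begin{proof}
{\bf 1.} We first show that
\begin{equation}\label{mean}
E_{t,x}(H_t)\leq\frac{2t^2}{|x|},\qquad t>0,\ x\neq0.
\end{equation}
Put $m=x/t$. Under $P_{t,x}$, an increment over a time interval of length $s$ is
Gaussian with mean $ms$ and variance $s(t-s)/t$. By the occupation times formula,
$H_t=\lim_{\eta\downarrow0}\int_0^t\int_0^tp_\eta(B_u-B_v)\,\dd u\,\dd v$.
Fatou's lemma and dominated convergence give
\begin{align*}
E_{t,x}(H_t)
&\leq\lim_{\eta\downarrow0}\,2\int_0^t(t-s)\,p_{\eta+s(t-s)/t}(ms)\,\dd s\\
&=2\int_0^t\sqrt{\frac{t(t-s)}{2\pi s}}\;e^{-\frac{m^2st}{2(t-s)}}\,\dd s
\leq2t\int_0^\infty\frac{e^{-m^2s/2}}{\sqrt{2\pi s}}\,\dd s=\frac{2t}{|m|}.
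\end{align*}

{\bf 2.} Under $P_{T,x}$, the position $B_t$ has density
$p_t(y)p_{T-t}(x-y)/p_T(x)$. Given $B_t=y$, the paths $(B_s)_{s\leq t}$ and
$(B_{t+s}-y)_{s\leq T-t}$ are independent, with laws $P_{t,y}$ and $P_{T-t,x-y}$.
Let $\widetilde H$ be the self-intersection local time of the second path. Local
times are non-negative and additive in time, so the triangle inequality in
$L^2(\R)$ yields
\begin{equation}\label{triangle}
H_t\leq H_T\leq\bigl(H_t^{1/2}+\widetilde H^{1/2}\bigr)^2
\leq\frac{H_t}\theta+\frac{\widetilde H}{1-\theta}.
\end{equation}
The first inequality proves the upper bound in \eqref{conv}.

{\bf 3.} By \eqref{triangle}, $\theta H_T\leq H_t+\kappa\widetilde H$. Using
$p_T(x)\leq1$ and Jensen's inequality, we get
\[
z_T(x)^\theta\geq p_T(x)\,E_{T,x}(e^{-\theta H_T})
\geq\int_\R z_t(y)\,p_{T-t}(x-y)\,E_{T-t,x-y}(e^{-\kappa H_{T-t}})\,\dd y.
\]
Apply Jensen's inequality and \eqref{mean} to the last expectation to obtain the
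lower bound in \eqref{conv}.
\end{proof}

%%%%%%%%%%%%%%%% SECTION 4 %%%%%%%%%%%%%%%%

\section{Proof of Theorems~\ref{thm-LD}--\ref{thm-loc}}\label{sec-proofs}

Section~\ref{sec-tilt} extracts a time-averaged lower bound from
Proposition~\ref{prop-RK}. Theorem~\ref{thm-loc} is proved in
Section~\ref{sec-loc}, and the other two theorems are read off from it in
Section~\ref{sec-end}.

\subsection{Growth rate of the weight in a time window}\label{sec-tilt}

\begin{prop}\label{prop-tilt}
For $b>0$ and $\delta>0$,
\begin{equation}\label{tilt}
\liminf_{y\to\infty}\frac1y\log\nu_y\bigl(\{t\colon|t/y-1/b|<\delta\}\bigr)
\geq-\frac{J(b)}b.
\end{equation}
\end{prop}

\begin{proof}
{\bf 1.} Abbreviate $\alpha=\alpha(b)$, fix $s>0$, and use \eqref{G} with
$a=\alpha-s/y<a^{**}$. Since $\rho(a)\to\rho(\alpha)>\rho_1(\alpha)\geq\rho_1(a)$,
we have $R(a,y)\to0$ as $y\to\infty$. Moreover,
$\langle f_a,\psi_a\rangle\to\langle f_\alpha,\psi_\alpha\rangle>0$. Hence
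\begin{equation}\label{Gasy}
G(\alpha-s/y,y)\sim\langle f_\alpha,\psi_\alpha\rangle^2\,
\frac{e^{\rho(\alpha)y-s\rho'(\alpha)}}{f_{\alpha-s/y}(0)^2},\qquad y\to\infty.
\end{equation}
If $b>b^{**}$, the denominator tends to $f_\alpha(0)^2>0$. If $b\leq b^{**}$, it
is asymptotic to $(cs/y)^2$, by \eqref{zero}.

{\bf 2.} Let $\pi_y$ be the law of $t/y$ under the probability measure
proportional to $e^{(\alpha-1/y)t}\nu_y(\dd t)$. For $\lambda\geq0$, \eqref{Gasy}
gives
\[
\int e^{-\lambda r}\,\pi_y(\dd r)
=\frac{G(\alpha-(1+\lambda)/y,\,y)}{G(\alpha-1/y,\,y)}\longrightarrow
\begin{cases}e^{-\lambda/b}&\text{if }b>b^{**},\\
e^{-\lambda/b^{**}}(1+\lambda)^{-2}&\text{if }b\leq b^{**}.\end{cases}
\]
By the continuity theorem for Laplace transforms, $\pi_y$ converges weakly. In
the first case the limit is the point mass at $1/b$. In the second case it is the
law of $1/b^{**}$ plus two independent standard exponential variables, which has
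support $[1/b^{**},\infty)$. In both cases $1/b$ lies in the support of the
limit. Thus the open set $U=\{r>0\colon|r-1/b|<\delta\}$ satisfies
$\liminf_{y\to\infty}\pi_y(U)>0$.

{\bf 3.} Undoing the tilt, we find
\begin{align*}
\nu_y(yU)&=G(\alpha-1/y,y)\int_Ue^{-\alpha yr+r}\,\pi_y(\dd r)\\
&\geq G(\alpha-1/y,y)\,e^{-\alpha y/b-|\alpha|\delta y}\,\pi_y(U).
\end{align*}
By part 1, $G(\alpha-1/y,y)=e^{\rho(\alpha)y+o(y)}$. So the left-hand side of
\eqref{tilt} is at least
$\rho(\alpha)-\alpha/b-|\alpha|\delta=-J(b)/b-|\alpha|\delta$. Since that side is
non-decreasing in $\delta$, the term $|\alpha|\delta$ can be dropped.
\end{proof}

The two exponential variables come from the two factors $1/f_a(0)$ in \eqref{G},
one for each overshoot. This is how the overshoot picture of the linear piece,
described in \cite{HHK2}, appears in the computation.

\subsection{Proof of Theorem~\ref{thm-loc}}\label{sec-loc}

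Let $x_T/T\to b\in[0,\infty)$.

\begin{step}
$\limsup_{T\to\infty}\frac1T\log z_T(x_T)\leq-J(b)$.
\end{step}

\begin{proof}
Fix $a<a^{**}$ and let $C$ denote constants that depend only on $a$. By \eqref{G},
$G(a,y)\leq Ce^{\rho(a)y}$ for $y\geq0$. Hence, for $T>2$ and $x,y\in\R$,
\[
\nu_y([T-2,T-1])\leq Ce^{-aT+\rho(a)|y|}
\leq Ce^{-aT+\rho(a)|x|}\,e^{|\rho(a)|\,|x-y|}.
\]
Integrate the upper bound in \eqref{conv} over $t\in[T-2,T-1]$. On this interval
$p_{T-t}\leq\sqrt2\,p_2$, so \eqref{znu} gives
\[
z_T(x)\leq\sqrt2\int_\R\nu_y([T-2,T-1])\,p_2(x-y)\,\dd y\leq Ce^{-aT+\rho(a)|x|}.
\]
The $\limsup$ is therefore at most $-a+b\rho(a)$. Let $a\uparrow\alpha(b)$.
\end{proof}

\begin{step}
$\liminf_{T\to\infty}\frac1T\log z_T(x_T)\geq-J(b)$.
\end{step}

\begin{proof}
Fix $\theta\in(0,1)$ and $\eps\in(0,\frac13)$, and put
\[
S_T=[(1-3\eps)T,(1-\eps)T],\qquad Y_T=[(b+2\eps)T,(b+2\eps)T+1].
\]
For $T$ large, $t\in S_T$ and $y\in Y_T$, both $T-t$ and $y-x_T$ lie in
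$[\eps T,3\eps T]$, so that
\[
k_{T-t}(x_T-y)\geq(6\pi\eps T)^{-1/2}e^{-(5+18\kappa)\eps T}.
\]
Raise the lower bound in \eqref{conv} to the power $\theta$, restrict the
integral to $Y_T$, and average over $t\in S_T$. By \eqref{znu},
\[
z_T(x_T)^\theta\geq e^{-(5+18\kappa)\eps T+o(T)}\inf_{y\in Y_T}\nu_y(S_T).
\]
Let $b'=(b+2\eps)/(1-2\eps)>0$ and $\delta=\eps/(2b+4\eps)$. Uniformly in
$y\in Y_T$ we have $y/b'=(1-2\eps)T+\Ocal(1)$ and
$\delta y=\frac12\eps T+\Ocal(1)$. Hence $S_T$ contains
$\{t\colon|t/y-1/b'|<\delta\}$ for $T$ large, and Proposition~\ref{prop-tilt}
gives
\[
\theta\,\liminf_{T\to\infty}\frac1T\log z_T(x_T)
\geq-(5+18\kappa)\eps-(1-2\eps)J(b').
\]
Let first $\eps\downarrow0$, using the continuity of $J$, and then
$\theta\uparrow1$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm-LD}--\ref{thm-exp}}\label{sec-end}

Since $x_T$ in Theorem~\ref{thm-loc} is arbitrary, $z_T$ is even and $J$ is
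continuous, we have
\begin{equation}\label{unif}
\lim_{T\to\infty}\frac1T\log z_T(bT)=-J(|b|)\qquad
\text{locally uniformly in }b\in\R.
\end{equation}

\begin{step}
Theorem~\ref{thm-LD} holds, with $I=J$.
\end{step}

\begin{proof}
By \eqref{unif}, the expectation in \eqref{rate} equals
$2\gamma_Te^{-J(b)T+o(T)}$. Since $\log\gamma_T=o(T)$, this proves (i) with $I=J$.

Differentiating $I(b)=\alpha(b)-b\rho(\alpha(b))$ and using \eqref{alpha}, we get
\begin{equation}\label{deriv}
I'(b)=-\rho(\alpha(b))\quad(b\neq b^{**}),\qquad
I''(b)=\frac{\rho'(\alpha(b))^3}{\rho''(\alpha(b))}>0\quad(b>b^{**}).
\end{equation}
Both $I$ and $-\rho\circ\alpha$ are continuous, so the first formula extends to
$b^{**}$. As $-\rho\circ\alpha$ is non-decreasing, (ii) follows. The derivative
$I'(b)$ vanishes exactly when $\alpha(b)=a^*$, that is, when $b=b^*$. Together
with \eqref{consts}--\eqref{alpha} and \eqref{deriv}, this proves (iii).

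Finally, Jensen's inequality and \eqref{mean} give
$p_T(bT)e^{-2T/b}\leq z_T(bT)\leq p_T(bT)$. Therefore
\begin{equation}\label{large}
\tfrac12b^2\leq I(b)\leq\tfrac12b^2+\tfrac2b,\qquad b>0,
\end{equation}
which proves (iv).
\end{proof}

\begin{step}
Theorem~\ref{thm-exp} holds.
\end{step}

\begin{proof}
The expectation in \eqref{Lambda} equals $T\int_0^\infty e^{\mu bT}z_T(bT)\,\dd b$.
Since $z_T\leq p_T$, the range $b\geq K$ contributes at most $e^{(\mu K-K^2/2)T}$
for any $K\geq|\mu|$. Taking $K$ large and using \eqref{unif} on $[0,K]$, we obtain
\begin{equation}\label{dual}
\Lambda^+(\mu)=\max_{b\geq0}\,[\mu b-I(b)].
\end{equation}
This proves (i). Inserting \eqref{large}, and choosing $b=\mu$ for the lower
bound, we get $\frac12\mu^2-\frac2\mu\leq\Lambda^+(\mu)\leq\frac12\mu^2$ for
$\mu>0$, which proves (iii).

If $\mu\leq-\rho(a^{**})$, then $I'\geq\mu$, so the maximum in \eqref{dual} is
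attained at $b=0$ and equals $-a^{**}$. If $\mu>-\rho(a^{**})$, then by
Lemma~\ref{lem-rho} we can write $\mu=-\rho(a)$ with a unique $a<a^{**}$. By
\eqref{deriv}, the maximum is attained at $b=1/\rho'(a)$ and equals $-a$. Thus
\[
\Lambda^+(\mu)=-\rho^{-1}(-\mu),\qquad
(\Lambda^+)'(\mu)=\frac1{\rho'(\rho^{-1}(-\mu))},\qquad\mu>-\rho(a^{**}).
\]
The derivative is real-analytic and strictly increasing, and tends to $b^{**}$ as
$\mu\downarrow-\rho(a^{**})$. This proves (ii).

For $b\geq0$, the function $\mu\mapsto b\mu-\Lambda^+(\mu)$ is non-decreasing on
$(-\infty,-\rho(a^{**})]$. It is therefore enough to maximize it over
$\mu=-\rho(a)$ with $a\leq a^{**}$. The result is
$\max_{a\leq a^{**}}[a-b\rho(a)]=I(b)$, which proves (iv).
\end{proof}

%%% REFERENCES %%%

\end{document}
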